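\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*{\nb}{\nobreakdash}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Slice}{\mathcal S}
\newcommand*{\Ideals}{\mathbb I}
\newcommand*{\Hilm}[1][E]{\mathcal #1}
\newcommand*{\red}{\mathrm r}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\congto}{\xrightarrow\sim}
\newcommand*{\To}{\(\Rightarrow\)}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

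\begin{document}
\title[Noncommutative Cartan subalgebras via adjoints]
{Noncommutative Cartan \(\Cst\)-subalgebras via adjoints of bimodule maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kwa\'sniewski and Meyer
  that describes Exel's noncommutative Cartan subalgebras through
  unique conditional expectations, relative commutants, and closed,
  purely outer inverse semigroup actions.  The restriction of a
  conditional expectation to a slice has an explicit adjoint.  Its
  polar decomposition yields both the crossed product decomposition
  and the converse.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A Cartan subalgebra records the dynamics from which a
\(\Cst\)\nb-algebra is built.  By the work of Kumjian~\cite{Kumjian}
and Renault~\cite{Renault}, a separable \(\Cst\)\nb-algebra with a
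faithful conditional expectation onto a regular, maximal Abelian
subalgebra comes from a twisted \'etale groupoid.  Exel~\cite{Exel}
found a version of this for a subalgebra \(A\subseteq B\) that may be
noncommutative.  He requires all \(A\)\nb-bimodule maps from ideals
of~\(A\) to~\(B\) to take values in~\(A\).  The groupoid then gives
way to an inverse semigroup that acts on~\(A\) by Hilbert bimodules.

Kwa\'sniewski and Meyer \cite[Theorem~4.3]{KM:Cartan} removed the
separability assumption and turned Exel's result into a list of eight
equivalent conditions.  In particular, noncommutative Cartan
inclusions are exactly the inclusions \(A\subseteq A\rtimes_\red S\)
for closed, purely outer actions.  This theory has since been applied
to inductive limits~\cite{MRT} and to \(\Cst\)\nb-irreducible
inclusions~\cite{KM:Irreducible}.  Here we give a simpler proof of
their theorem (Theorem~\ref{the:Cartan}), with the same hypotheses
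and all eight conditions.

The proof in~\cite{KM:Cartan}, which is the only one we know in this
generality, has two separate technical parts.  To get from a Cartan
subalgebra to a crossed product, it attaches a central multiplier to
each slice.  This is a strict limit along the special approximate
units of Brown, Mingo and Shen~\cite{BMS}.  For the way back, it
develops generalised Fourier coefficients for inverse semigroup
crossed products, applies them to a virtual commutant, and cuts the
result down spectrally.

We replace both parts by one observation (Lemma~\ref{lem:key}).  A
bounded bimodule map \(P\colon M\to A\) on a slice~\(M\) has an
adjoint, namely,
\[
  m n^*\mapsto m P(n)^*.
\]
The closed ranges of~\(P\) and of its adjoint are an ideal~\(K\) and
the slice~\(MK\), and polar decomposition gives \(MK\cong K\).  If the
inclusion is Cartan, this forces \(P(M)\subseteq M\), which identifies
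the given expectation with the canonical one on a crossed product.
If~\(M\) is purely outer, it forces \(P=0\).  So a closed, purely
outer action leaves no room for a second expectation.  Thus the
converse leads straight to the uniqueness of expectations, and the
implications close up to a cycle in which no Fourier coefficients
occur.

Apart from textbook facts on \(\Cst\)\nb-algebras and Hilbert
modules~\cite{Lance}, we quote only the constructions of the objects
in the statement.  In particular, we do not need the criteria for
closed actions or the injectivity theorem for the algebraic crossed
product in~\cite{BEM}.  The faithfulness of the expectation,
which~\cite{KM:Cartan} takes from~\cite{KM:Essential}, is proved
along the way.

Several ingredients have predecessors.  For a conditional expectation,
the isometry \(K\to M\) in Lemma~\ref{lem:key} is the one in
\cite[Proposition~11.14]{Exel} and \cite[Lemma~4.9]{KM:Cartan}.  Our
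contribution is to get it directly from the adjoint and to use it in
both directions.  Automatic adjointability of bimodule maps is known
for correspondences with a compact left action, see Clare, Crisp and
Higson \cite[Section~3.6]{CCH}.  For the bimodule of an automorphism,
the lemma comes down to the polar decomposition of a dependent element
in the sense of~\cite{CKN}.  Zarikian \cite[Section~3.1]{Zarikian}
uses dependent elements to show that expectations vanish on the
non-unit fibres of the crossed product for a free group action, and
this is the model for Proposition~\ref{pro:spanned}.  The perturbation
of an expectation in Lemma~\ref{lem:commutant} is a variant of another
argument of his, which is also used in~\cite{KM:Cartan}.

This article has three further sections.  Section~\ref{sec:prelim}
fixes the terminology.  Section~\ref{sec:maps} studies bimodule maps
on slices, and Section~\ref{sec:Cartan} states and proves the theorem.

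\section{Preliminaries on slices and crossed products}
\label{sec:prelim}

Ideals are closed and two-sided, and \(\Ideals(A)\) is the set of
ideals in~\(A\).  For subspaces \(X,Y\) of a \(\Cst\)\nb-algebra,
\(XY\) or \(X\cdot Y\) denotes the \emph{closed linear span} of the
products.  A \emph{conditional expectation} \(E\colon B\to A\) is a
completely positive contraction that fixes~\(A\) pointwise; it is
automatically \(A\)\nb-bilinear.  It is \emph{faithful} if
\(E(b^*b)=0\) only for \(b=0\), and \emph{almost faithful} if
\(b=0\) is the only element with \(E(c^*b^*bc)=0\) for all \(c\in B\).

\subsection{Slices and regular inclusions}

Let \(A\subseteq B\) be non-degenerate, that is, \(AB=B\).  An element
\(b\in B\) is a \emph{normaliser} if \(b^*ab\) and \(bab^*\) lie
in~\(A\) for all \(a\in A\).  The inclusion is \emph{regular} if the
normalisers span a dense subspace.  A \emph{slice} is a closed
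\(A\)\nb-subbimodule \(M\subseteq B\) that consists of normalisers.
By polarisation, the last condition means that
\[
  s(M)\defeq M^*M\subseteq A,\qquad r(M)\defeq MM^*\subseteq A.
\]
So~\(M\) is a Hilbert \(A\)\nb-bimodule with inner products \(m^*n\)
and~\(mn^*\), and \(r(M)M=M=Ms(M)\).  The slices inside~\(A\) are the
ideals.  A normaliser~\(b\) belongs to the slice~\(AbA\).  Under
products and adjoints, the slices form an inverse semigroup
\(\Slice(A,B)\) with unit~\(A\), ordered by inclusion (see
\cite[Section~13]{Exel} and \cite[Proposition~6.26]{KM:Stone}).

We write \(M\cong N\) for an isomorphism of Hilbert
\(A\)\nb-bimodules.  It implies \(s(M)=s(N)\).  Multiplication gives
\(M\otimes_A N\cong MN\), so a product of slices keeps its isomorphism
class when a factor is replaced by an isomorphic one.  If
\(Y\subseteq M\) are slices, then
\(Y=YY^*Y\subseteq MY^*Y\subseteq AY=Y\).  Hence
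\begin{equation}
  \label{eq:subslice}
  Y=M\cdot s(Y)\qquad\text{and, symmetrically,}\qquad Y=r(Y)\cdot M.
\end{equation}

\begin{definition}
  A slice~\(M\) is \emph{trivial} if it is isomorphic to an ideal
  of~\(A\); this ideal must be~\(s(M)\).  A Hilbert
  \(A\)\nb-bimodule~\(\Hilm[H]\) is \emph{purely outer} if
  \(\Hilm[H]\cdot J\cong J\) with \(J\in\Ideals(A)\) happens only for
  \(J=0\) (see \cite[Definition~4.2]{KM:Cartan}).
\end{definition}

By~\eqref{eq:subslice}, a slice is purely outer if and only if it
contains no non-zero trivial slice.

\subsection{Crossed products for inverse semigroup actions}

Let~\(S\) be a unital inverse semigroup.  An \emph{action} of~\(S\)
on~\(A\) is a family of Hilbert \(A\)\nb-bimodules
\((\Hilm_t)_{t\in S}\) with \(\Hilm_1=A\), together with associative
isomorphisms \(\Hilm_t\otimes_A\Hilm_u\congto\Hilm_{tu}\), which are
the module multiplications if \(t=1\) or \(u=1\) (see~\cite{BM}).  A
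\emph{saturated grading} of~\(B\) with unit fibre~\(A\) is a family of
closed subspaces \((B_t)_{t\in S}\) with dense span such that
\(B_1=A\), \(B_tB_u=B_{tu}\), \(B_t^*=B_{t^*}\), and
\(B_t\subseteq B_u\) for \(t\le u\).  Its fibres are slices, and they
form an action.

The \emph{full crossed product} \(A\rtimes S\) is the universal
\(\Cst\)\nb-algebra of an action (see~\cite{BEM}).  It has a saturated
grading with fibres~\(\Hilm_t\).  If the action comes from a grading
of~\(B\), the identity maps on the fibres extend to a surjective
\(^*\)\nb-homomorphism \(\pi\colon A\rtimes S\to B\).

For \(t\in S\), let~\(I_t\) be the closed span of the
ideals~\(\Hilm_v\) with \(v\le 1,t\), and let~\(I_t^\bot\) be its
annihilator in~\(A\).  (The notation in~\cite{KM:Cartan}
is~\(I_{1,t}\).)  In \(A\rtimes S\) we have \(I_t\subseteq\Hilm_t\).
So \(\Hilm_tI_t=I_t=I_t\Hilm_t\) by~\eqref{eq:subslice}, and each
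\(\xi\in\Hilm_t\) defines a multiplier of~\(I_t\).  The
\emph{canonical weak conditional expectation} is the completely
positive contraction \(E_0\colon A\rtimes S\to A''\) that
sends~\(\xi\) to this multiplier; it exists by
\cite[Lemma~4.5]{BEM}.  Thus \(E_0(\xi)\) is determined by
\begin{equation}
  \label{eq:E0}
  E_0(\xi)\in\Mult(I_t)\subseteq I_t''\subseteq A'',\qquad
  E_0(\xi)\,x=\xi x\quad\text{for all }x\in I_t.
\end{equation}
The \emph{reduced crossed product} \(A\rtimes_\red S\) is the quotient
of \(A\rtimes S\) by the largest ideal inside \(\ker E_0\).  It still
contains~\(A\) because~\(E_0\) fixes~\(A\).

\begin{definition}[\cite{KM:Cartan}]
  An action is \emph{closed} if~\(E_0\) takes values in~\(A\), and
  \emph{purely outer} if \(\Hilm_t\cdot I_t^\bot\) is purely outer for
  each \(t\in S\).  A saturated grading is \emph{wide} if
  \(I_t=B_t\cap A\) for each \(t\in S\).
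\end{definition}

If \(A\subseteq B\) is regular, then the slices form a saturated
grading of~\(B\) over \(\Slice(A,B)\).  It is wide because
\(M\cap A\) is a slice below both \(M\) and~\(A\).

\section{When a slice maps to the subalgebra}
\label{sec:maps}

In this section, \(A\subseteq B\) is any non-degenerate inclusion.

\begin{lemma}
  \label{lem:key}
  Let~\(M\) be a slice and \(P\colon M\to A\) a bounded
  \(A\)\nb-bimodule map.  The closure~\(K\) of~\(P(M)\) is an ideal,
  and \(MK\cong K\).
\end{lemma}

\begin{proof}
  Put \(R\defeq r(M)\).  As a closed subbimodule of~\(A\), the
  space~\(K\) is an ideal.  It lies in \(R\cap s(M)\) because
  \(RM=M=Ms(M)\).  In particular, \(s(MK)=K\).

  For finitely many \(m_i,n_i\in M\), let
  \(x\defeq\sum m_in_i^*\in R\) and
  \(y\defeq\sum m_iP(n_i)^*\in M\).  If \(k\in M\), then \(m_i^*k\)
  and \(n_im_i^*\) belong to~\(A\), so that
  \begin{equation}
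    \label{eq:adjoint}
    y^*k=\sum P(n_i)m_i^*k=\sum P(n_im_i^*k)=x^*P(k).
  \end{equation}
  Taking \(k=y\) gives \(\norm{y}\le\norm{P}\norm{x}\).  Hence
  \(x\mapsto y\) is well defined and extends to a bounded bimodule map
  \(T\colon R\to M\), whose range is dense in~\(MK\).
  By~\eqref{eq:adjoint}, \(T\) and~\(P\) are adjoint operators between
  the right Hilbert modules \(R\) and~\(M\).

  The positive operator \(c\defeq PT\) on~\(R\) commutes with left
  multiplication by~\(A\), and so does~\(c^{1/2}\).  Thus the
  closure~\(L\) of \(c^{1/2}(R)\) is an ideal.  Since \(c=T^*T\), the
  formula \(U(c^{1/2}x)\defeq Tx\) defines a bijective bimodule map
  \(U\colon L\to MK\) that preserves the right inner products.  This
  implies \(L=s(MK)=K\).

  As usual, the left inner products are then preserved as well.
  Indeed, let \(x,y\in K\) and \(d\defeq U(x)U(y)^*-xy^*\).  Then
  \(d\in K\) because \(U(K)=U(KK)\subseteq KM\).  For \(z\in K\), we
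  get \(U(dz)=dU(z)=U(x)y^*z-xy^*U(z)=0\).  So \(dK=0\) and \(d=0\).
\end{proof}

\begin{corollary}
  \label{cor:two_cases}
  Let \(P\colon M\to A\) be as in Lemma~\textup{\ref{lem:key}}.
  \begin{enumerate}
  \item \label{en:vanishes}%
    If~\(M\) is purely outer, then \(P=0\).
  \item \label{en:preserves}%
    If all trivial slices lie in~\(A\), then \(P(M)\subseteq M\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  In the first case, \(MK\cong K\) forces \(K=0\).  In the second
  case, \(MK\) is an ideal, and so \(K=s(MK)=MK\subseteq M\).
\end{proof}

\begin{proposition}
  \label{pro:spanned}
  Assume that~\(A\) and the purely outer slices span a dense subspace
  of~\(B\), and let \(E\colon B\to A\) be a conditional expectation.
  Then~\(E|_{IBI}\) is the only conditional expectation \(IBI\to I\)
  for each \(I\in\Ideals(A)\).  If~\(E\) is almost faithful, then it
  is faithful.
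\end{proposition}

\begin{proof}
  The algebra \(IBI\) is the closed span of~\(I\) and the slices
  \(IMI\subseteq M\) for purely outer~\(M\).  These are again purely
  outer.  A conditional expectation \(P\colon IBI\to I\) is
  \(I\)\nb-bilinear, and hence \(A\)\nb-bilinear because \(IBI\) is a
  non-degenerate \(I\)\nb-bimodule.  So it vanishes on each \(IMI\) by
  Corollary~\ref{cor:two_cases}.\ref{en:vanishes}.  This
  determines~\(P\), and therefore \(P=E|_{IBI}\).

  Next let \(M\) and~\(N\) be slices with~\(M\) purely outer.  If
  \(Y\subseteq N^*MN\) is a trivial slice, then \(NYN^*\subseteq M\)
  is isomorphic to the ideal \(Ns(Y)N^*\).  So \(NYN^*=0\) and
  \(Y=s(N)Ys(N)=0\).  Thus \(N^*MN\) is purely outer, and~\(E\)
  vanishes on both \(M\) and \(N^*MN\).  It follows that
  \[
    E(n^*bn)=n^*E(b)n
  \]
  for \(n\in N\) and \(b\in M\).  This also holds for \(b\in A\), and
  hence for all \(b\in B\).  Now let \(E(b^*b)=0\).  Then the
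  continuous seminorm \(c\mapsto\norm{E(c^*b^*bc)}^{1/2}\) vanishes on
  all slices and thus on~\(B\).  If~\(E\) is almost faithful, this
  gives \(b=0\).
\end{proof}

\section{Characterisations of noncommutative Cartan subalgebras}
\label{sec:Cartan}

\begin{definition}[\cite{Exel}, {\cite[Definition~4.1]{KM:Cartan}}]
  An \(A\)\nb-bimodule map \(I\to B\) with \(I\in\Ideals(A)\) is
  called a \emph{virtual commutant}.  A regular subalgebra
  \(A\subseteq B\) with an almost faithful conditional expectation is
  a \emph{noncommutative Cartan subalgebra} if all virtual commutants
  take values in~\(A\).
\end{definition}

\begin{theorem}[Kwa\'sniewski--Meyer]
  \label{the:Cartan}
  For a regular inclusion \(A\subseteq B\) with an almost faithful
  conditional expectation \(E\colon B\to A\), the following are
  equivalent:
  \begin{enumerate}
  \item \label{C1}%
    \(E\) is faithful and, for each \(I\in\Ideals(A)\), its
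    restriction is the only conditional expectation \(IBI\to I\);
  \item \label{C2}%
    for each \(I\in\Ideals(A)\), the inclusion \(I\subseteq IBI\) has
    a unique faithful conditional expectation;
  \item \label{C3}%
    all virtual commutants take values in~\(A\), that is, \(A\) is a
    noncommutative Cartan subalgebra of~\(B\);
  \item \label{C4}%
    for each \(I\in\Ideals(A)\), the relative commutant
    \(I'\cap\Mult(IBI)\) equals the centre \(Z\Mult(I)\);
  \item \label{C5}%
    a slice that is isomorphic to some \(I\in\Ideals(A)\) is equal
    to~\(I\);
  \item \label{C6}%
    every slice~\(M\) with \(M\otimes_A M\cong M\) satisfies
    \(M\cdot M=M\);
  \item \label{C7}%
    every wide, saturated grading of~\(B\) by a unital inverse
    semigroup~\(S\) with unit fibre~\(A\) is a closed, purely outer
    action, and \(\pi\colon A\rtimes S\to B\) induces an isomorphism
    \(A\rtimes_\red S\congto B\);
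  \item \label{C8}%
    \(B\cong A\rtimes_\red S\) for some closed, purely outer action of
    a unital inverse semigroup~\(S\), by an isomorphism that is the
    identity on~\(A\);
  \item \label{C9}%
    \(A\) and the purely outer slices span a dense subspace of~\(B\).
  \end{enumerate}
  In this case, \(E\) is faithful and there is no other conditional
  expectation \(B\to A\).
\end{theorem}

Conditions \ref{C1}--\ref{C8} are those of
\cite[Theorem~4.3]{KM:Cartan}, in the same order.  We have
added~\ref{C9} because it is all that we use about the crossed product
in~\ref{C8}.  Since an ideal is its own source ideal, \ref{C5} says
exactly that all trivial slices lie in~\(A\).

Two lemmas on relative commutants remain to be proved.  The first one
is part of \cite[Lemma~4.4]{KM:Cartan}, where it is deduced from
\cite[Section~9]{Exel}.  We give a direct argument.

\begin{lemma}
  \label{lem:multiplier}
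  Each virtual commutant \(\varphi\colon I\to B\) has the form
  \(\varphi(x)=\tau x\) for some \(\tau\in I'\cap\Mult(IBI)\).
\end{lemma}

\begin{proof}
  Products of three elements span~\(I\), so~\(\varphi\) takes values
  in \(D\defeq IBI\).  If \(x_n\to0\) and \(\varphi(x_n)\to y\), then
  \(ay=\lim\varphi(a)x_n=0\) for all \(a\in I\), and so \(y=0\).
  Thus~\(\varphi\) is bounded by the Closed Graph Theorem.
  Let~\((e_\lambda)\) be an approximate unit for~\(I\).  For
  \(x\in I\), both \(\varphi(e_\lambda)x\) and \(x\varphi(e_\lambda)\)
  converge to~\(\varphi(x)\).  Since \(ID=D=DI\), the bounded net
  \((\varphi(e_\lambda))\) converges strictly in~\(\Mult(D)\).  Its
  limit~\(\tau\) satisfies \(\tau x=\varphi(x)=x\tau\).
\end{proof}

The second one is \cite[Proposition~4.8]{KM:Cartan}, which goes back
to \cite[Section~3.1]{Zarikian}.  Comparing two opposite perturbations
saves us from extending the expectation to all multipliers and from
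using multiplicative domains.

\begin{lemma}
  \label{lem:commutant}
  If a non-degenerate inclusion \(I\subseteq D\) has a unique faithful
  conditional expectation~\(F\), then \(I'\cap\Mult(D)=Z\Mult(I)\).
\end{lemma}

\begin{proof}
  The \(\Cst\)\nb-algebra \(C\defeq I'\cap\Mult(D)\) contains
  \(Z\Mult(I)\).  For \(\tau\in C\), the map \(x\mapsto F(\tau x)\)
  on~\(I\) is \(I\)\nb-bilinear.  So it is a central
  multiplier~\(f(\tau)\) of~\(I\).  The linear map
  \(f\colon C\to Z\Mult(I)\) fixes \(Z\Mult(I)\), and it is positive
  because \(x^*f(\tau)x=F(x^*\tau x)\).  Hence it suffices to show
  that a self-adjoint \(\tau\in C\) with \(f(\tau)=0\) and
  \(\norm{\tau}<1\) is zero.

  Put \(z\defeq 1+f(\tau^2)=f\bigl((1\pm\tau)^2\bigr)\) and
  \[
    F_\pm(b)\defeq z^{-1}F\bigl((1\pm\tau)\,b\,(1\pm\tau)\bigr),
    \qquad b\in D.
  \]
  These maps are completely positive and fix~\(I\).  They are
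  contractive because~\(I\) contains an approximate unit for~\(D\),
  and faithful because \(1\pm\tau\) is invertible.  So \(F_+=F_-\),
  that is, \(F(\tau b+b\tau)=0\) for all \(b\in D\).  For
  \(b=x^*\tau x\) with \(x\in I\), this says
  \(F\bigl((\tau x)^*(\tau x)\bigr)=0\).  Thus \(\tau I=0\) and
  \(\tau=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:Cartan}}]
  We prove the cycle
  \begin{center}
    \ref{C1}\To\ref{C2}\To\ref{C4}\To\ref{C3}\To\ref{C5}\To\ref{C7}%
    \To\ref{C8}\To\ref{C9}\To\ref{C1}
  \end{center}
  and then that \ref{C5} and~\ref{C6} are equivalent.  The last
  sentence of the theorem is~\ref{C1} for \(I=A\).

  The implication \ref{C1}\To\ref{C2} is immediate.
  Lemma~\ref{lem:commutant} gives \ref{C2}\To\ref{C4}, and
  Lemma~\ref{lem:multiplier} gives \ref{C4}\To\ref{C3}.  An
  isomorphism from an ideal onto a slice is a virtual commutant, so
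  \ref{C3}\To\ref{C5}.

  Assume~\ref{C5} and let \((B_t)_{t\in S}\) be a wide, saturated
  grading.  Corollary~\ref{cor:two_cases}.\ref{en:preserves} shows
  that \(E(B_t)\subseteq B_t\cap A=I_t\).  If \(\xi\in B_t\) and
  \(x\in I_t\), then \(\xi x\in A\), and so
  \(E(\xi)x=E(\xi x)=\xi x\).  Comparing with~\eqref{eq:E0}, we find
  \(E\circ\pi=E_0\).  In particular, the action is closed.
  Since~\(E\) is almost faithful, \(\ker E\) contains no non-zero
  ideal.  Therefore, \(\ker\pi\) is the largest ideal inside
  \(\ker E_0\), and~\(\pi\) induces \(A\rtimes_\red S\congto B\).  A
  trivial slice \(Y\subseteq B_tI_t^\bot\) lies in \(B_t\cap A=I_t\)
  by~\ref{C5}, and it satisfies \(YI_t=0\).  So \(Y=0\), and the
  action is purely outer.  This proves~\ref{C7}.  The grading over
  \(\Slice(A,B)\) shows \ref{C7}\To\ref{C8}.

  Assume~\ref{C8} and let \(\xi\in\Hilm_t\subseteq A\rtimes S\).  As
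  the action is closed,
  \(E_0(\xi)\in A\cap I_t''=I_t\subseteq\Hilm_t\).  The element
  \(\eta\defeq\xi-E_0(\xi)\) of~\(\Hilm_t\) satisfies \(\eta I_t=0\)
  by~\eqref{eq:E0}.  Hence \(\eta^*\eta\in I_t^\bot\) and
  \(\eta=\lim\eta(\eta^*\eta)^{1/n}\in\Hilm_tI_t^\bot\).  So
  \(A\rtimes S\) is the closed span of~\(A\) and the purely outer
  slices~\(\Hilm_tI_t^\bot\).  The quotient map onto
  \(A\rtimes_\red S\cong B\) is the identity on~\(A\), and so it maps
  these slices isomorphically onto slices in~\(B\).  This
  proves~\ref{C9}.  Proposition~\ref{pro:spanned} gives
  \ref{C9}\To\ref{C1}.

  Finally, let~\(M\) be a slice with \(M\otimes_AM\cong M\), that is,
  \(MM\cong M\) (compare \cite[Proposition~4.6]{BM}).  The source
  ideals agree, so \(M^*s(M)M=M^*M\).  Multiplying by~\(M\) on the
  left and by~\(M^*\) on the right gives \(r(M)\subseteq s(M)\).  Thus
  \begin{equation}
    \label{eq:idempotent}
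    M=s(M)M=M^*(MM)\cong M^*M.
  \end{equation}
  So~\(M\) is trivial.  If~\ref{C5} holds, then~\(M\) is an ideal and
  \(MM=M\), which proves~\ref{C6}.  Conversely, any trivial
  slice~\(M\) satisfies \(M\otimes_AM\cong M\) because ideals do.
  If~\ref{C6} holds, then \(MM=M\), and the equalities
  in~\eqref{eq:idempotent} give \(M=M^*M\subseteq A\).  This
  is~\ref{C5}.
\end{proof}

\end{document}
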